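# Pareto-optimal lotteries with bounded envy: the complexity threshold is exactly 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caragiannis, Hansen and Rathi proved that finding an ex-ante envy-free and Pareto-optimal lottery is in PPAD, and Tröbst and Vazirani proved it PPAD-hard. We determine the complexity in the model of Caragiannis et al. for every multiplicative relaxation of envy-freeness. With nonnegative utilities, finding a Pareto-optimal lottery with envy ratio at most $\alpha$ is PPAD-complete for every $1\le\alpha<2$, and takes polynomial time for $\alpha\ge2$. With nonpositive utilities it is PPAD-complete for every $\alpha\ge1$. For the special case of one-sided matching markets, we prove PPAD-completeness for every $1\le\alpha<\sqrt2$ and for constant additive envy. These results are unconditional.

## 1. Introduction

### 1.1 The model

We use the model of [3]. There are $n$ agents and $m$ admissible partitions, each consisting of $n$ bundles. Agent $i$ has rational utility $u^k_{ij}$ for bundle $j$ of partition $k$. An *allocation* selects a partition and assigns its bundles bijectively to the agents.

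A *lottery* is a distribution over allocations. It is represented by the probabilities $q^k_{ij}$ that agent $i$ receives bundle $j$ of partition $k$. Thus all row and column sums of the nonnegative matrix $q^k$ equal the probability of partition $k$. Put
$$u_i(q;i')=\sum_{k,j}u^k_{ij}q^k_{i'j},\qquad U_i(q)=u_i(q;i).$$
The case $m=1$ is a *one-sided matching market*.

A lottery is *Pareto-optimal* (PO) if no lottery increases some $U_i$ without decreasing another. For nonnegative utilities and $\alpha,\beta\ge1$, a lottery $q$ is

- *$\alpha$-envy-free* ($\alpha$-EF) if $u_i(q;i')\le\alpha U_i(q)$ for all $i,i'$;
- *$\beta$-PO* if no lottery $q'$ has $U_i(q')\ge\beta U_i(q)$ for all $i$, with at least one strict inequality.

For nonpositive utilities (*chores*) we use costs $c=-u$, and $\alpha$-EF means $c_i(q;i)\le\alpha\,c_i(q;i')$ for all $i,i'$.

### 1.2 The best previous results

Cole and Tao [5] proved that an envy-free PO lottery always exists. The main theorem of Caragiannis, Hansen and Rathi [3] is that finding one is in PPAD, for arbitrary rational utilities.

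Tröbst and Vazirani [13] proved this exact problem PPAD-hard, already for matching markets. They also showed that in matching markets the Nash bargaining solution is 2-EF, and that a $(2+\varepsilon)$-EF and PO lottery can be found in polynomial time. Relaxing efficiency instead, Garg, Tao and Végh [8] compute envy-free lotteries in matching markets that are PO up to a factor of about $e^{1/e}$.

Approximation hardness is known for Hylland–Zeckhauser equilibria, a more demanding solution concept. It holds for inverse-polynomial error [4], for constant error under the PCP-for-PPAD conjecture [2, 12], and for constant error in a restricted variant [2]; see also [10]. These results concern approximate equilibria with equal budgets, which an $\alpha$-EF and PO lottery need not provide. To my knowledge, no hardness of finding an $\alpha$-EF and PO lottery was known for any constant $\alpha>1$.

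### 1.3 New results

**Theorem 1.** Suppose utilities are nonnegative.

- **(a)** A rational lottery that is 2-EF and PO can be computed in polynomial time.
- **(b)** For every rational $1\le\alpha<2$, finding an $\alpha$-EF and PO lottery is PPAD-complete. This holds even for $\alpha=2-2^{-n}$.
- **(c)** For every fixed rational $1\le\alpha<2$ and fixed $c>0$, finding an $\alpha$-EF and $(1+n^{-c})$-PO lottery is PPAD-hard. Under the PCP-for-PPAD conjecture, $1+n^{-c}$ can be replaced by $1+c_0(2-\alpha)^3$ for an absolute constant $c_0>0$.

**Theorem 2.** For every rational $1\le\alpha<\sqrt2$, finding an $\alpha$-EF and PO lottery in a one-sided matching market is PPAD-complete, even when the utilities come from a finite set of nonnegative numbers depending only on $\alpha$. Moreover, for some absolute constant $\varepsilon_0>0$, it is PPAD-complete to find a PO lottery with $u_i(q;i')\le U_i(q)+\varepsilon_0$ for all $i,i'$ in a matching market with utilities in $[0,1]$.

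**Theorem 3.** For chores, finding an $\alpha$-EF and PO lottery is PPAD-complete for every rational $\alpha\ge1$, and even for $\alpha=2^n$.

The lower bounds are the main contribution. Theorem 1(a) is the Nash-welfare argument of [13], followed by a rounding step that removes the $\varepsilon$. Only the last sentence of Theorem 1(c) is conditional, and a proof of the conjecture it uses has been announced in [11]. For matching markets, the range $\sqrt2\le\alpha<2$ remains open.

An exactly envy-free PO lottery solves each of the problems above, and solutions can be verified by linear programming. Membership in PPAD therefore follows from [3]. It remains to prove Theorem 1(a) and the hardness claims.

## 2. Preliminaries

**Supporting weights.** If $q$ is PO, one can compute in polynomial time weights $w_i>0$ such that $q$ maximizes $\sum_iw_iU_i$ over all lotteries. To do so, maximize $\sum_iU_i(q')$ subject to $U_i(q')\ge U_i(q)$ for all $i$. Then let $w_i$ be one plus the optimal dual multiplier of the $i$th constraint.

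**Pure-Circuit.** An instance has $N$ nodes and a set of gates, each on three distinct nodes. Every node is the output of exactly one gate. We must assign values in $\{0,1,\bot\}$ to the nodes so as to satisfy all gates:

- NAND has two inputs and one output. The output must be 0 if both inputs are 1, and must be 1 if some input is 0.
- PURIFY has one input and two outputs. At least one output must lie in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs must equal it.

This problem is PPAD-complete even when every node is the input of exactly one gate ([6]; stated in this form in [7, Theorem 2.1]). We always assume this restriction. The PCP-for-PPAD conjecture [1] is equivalent to the statement that, for some constant $\delta>0$, satisfying a $1-\delta$ fraction of the gates of such an instance is PPAD-hard [7, Theorem 2.2].

We rewrite the gates as threshold conditions on a vector $z\in[-1,1]^N$. To each node $v$ we associate an affine function $\ell_v(z)=c_v+\sum_uc_{vu}z_u$:

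- If $v$ is the output of a NAND gate with inputs $a,b$, put $\ell_v=1-z_a-z_b$.
- If $v,v'$ are the outputs of a PURIFY gate with input $a$, put $\ell_v=2z_a+1$ and $\ell_{v'}=2z_a-1$.

Call $u$ an *input of $v$* if $c_{vu}\ne0$. We have $|c_v|=1$, $\sum_u|c_{vu}|=2$ and $c_{vv}=0$. Each node has at most two inputs and is an input of at most two nodes. Call $v$ *correct* if, for both signs $\sigma=\pm1$,
$$\sigma\ell_v(z)\ge1\quad\Longrightarrow\quad z_v=\sigma.$$

**Lemma 4.** Decode $z_v=1$ as 1, $z_v=-1$ as 0, and every other value as $\bot$. Then every gate whose outputs are correct is satisfied.

*Proof.* For NAND, $z_a=z_b=1$ gives $\ell_v=-1$, while $z_a=-1$ or $z_b=-1$ gives $\ell_v\ge1$.

For PURIFY, $z_a\ge0$ gives $\ell_v\ge1$, and $z_a\le0$ gives $\ell_{v'}\le-1$. So some output lies in $\{0,1\}$. If $z_a=\sigma\in\{\pm1\}$, then $\sigma\ell_v\ge1$ and $\sigma\ell_{v'}\ge1$. ∎

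## 3. The algorithm: proof of Theorem 1(a)

Let $I$ be the set of agents whose utilities are not all zero. Rescale so that each agent in $I$ has largest utility 1, and put $\Phi(q)=\sum_{i\in I}\ln U_i(q)$.

For a set $Z$ of coordinates, let $\mathrm{LP}(Z)$ minimize $t\ge0$ over lotteries $q$ that vanish on $Z$ and satisfy
$$u_i(q;j)\le2U_i(q)+t\qquad\text{for all agents }i,j.$$
These programs have uniformly polynomial encoding length. Hence we can compute $t_0\in(0,1]$, of polynomial bit length, such that every feasible $\mathrm{LP}(Z)$ has optimum either 0 or greater than $t_0$.

The uniform lottery has $U_i\ge1/(mn)$ for $i\in I$, and every lottery has $U_i\le1$. So a maximizer of $\Phi$ lies in the rational polytope of lotteries with $U_i\ge(mn)^{-n}$ for all $i\in I$. On this polytope $\Phi$ is concave, with gradient bounded by $2^{\mathrm{poly}}$. The ellipsoid method [9] therefore finds, in polynomial time, a rational lottery with
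$$\Phi>\max\Phi-t_0^2/16.$$
Now maximize total utility subject to no agent being worse off. This linear program gives a PO lottery $q$ satisfying the same inequality.

We claim that $u_i(q;j)\le(2+t_0)U_i(q)$ for all $i,j$. Suppose not; then $i\in I$. Exchange the bundles of $i$ and $j$ with probability $s=t_0/4$. The new utilities of $i$ and $j$ are at least $(1+s(1+t_0))U_i(q)$ and $(1-s)U_j(q)$, and the other utilities do not change. Since
$$(1+s(1+t_0))(1-s)\ge1+t_0^2/8,$$
$\Phi$ increases by at least $t_0^2/16$, a contradiction.

Let $Z$ be the set of zero coordinates of $q$. By the claim, $\mathrm{LP}(Z)$ has optimum at most $t_0$, and hence optimum 0. An optimal solution $q^*$ is therefore 2-EF.

The support of $q^*$ is contained in that of $q$, so $q=s'q^*+(1-s')q'$ for some $s'\in(0,1)$ and some lottery $q'$. A Pareto improvement of $q^*$ would thus give one of $q$. Hence $q^*$ is PO. ∎

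## 4. Hardness below 2

The idea is as follows. Suppose some agent wins a prize with probability $B$, and everyone values the prize at about 1. Consider an agent whose utility $t\le B$ comes only from partitions in which she values all bundles equally. She values the winner's share at about $t+B\ge2t$. For $\alpha<2$ she must therefore be compensated, and compensation fixes her supporting weight. Small perturbations let the weights of other agents decide who is put in this position.

### 4.1 Encoding values by weights

Create two agents $v^+,v^-$ for each node $v$, so $n=2N$. Given $\eta\in(0,1/2]$ and $w\in\mathbb R^n$, define
$$y_v=\frac{w_{v^+}-w_{v^-}}{2\eta},\qquad z_v=\begin{cases}\operatorname{sign}(y_v)&\text{if }|y_v|\ge0.9,\\ y_v&\text{otherwise.}\end{cases}$$
Define the vector $d_v\in\mathbb R^n$ by the identity
$$d_v\cdot w=\eta c_v(w_{v^+}+w_{v^-})+\sum_uc_{vu}(w_{u^+}-w_{u^-}).$$
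Then $\|d_v\|_\infty\le2$ and $\|d_v\|_1\le5$. We write $(d)_+$ for the coordinatewise positive part of $d$.

**Lemma 5.** Suppose $|w_{v^+}+w_{v^-}-2|\le0.1$, and $|y_u|\le1.1$ for each input $u$ of $v$. Then $\sigma\ell_v(z)\ge1$ implies $\sigma d_v\cdot w\ge\eta$.

*Proof.* Each input has $|y_u-z_u|\le0.1$. Hence $d_v\cdot w/(2\eta)$ differs from $\ell_v(z)$ by at most $0.05+0.2<1/2$. ∎

### 4.2 The instance

Write $\alpha=2-\varepsilon$ with $0<\varepsilon\le1$, and set
$$\eta=\varepsilon/10,\qquad\tau=\eta/100,\qquad\zeta=\tau\eta/2.$$
Each partition has one *prize* and $n-1$ *blanks*. It is described by two vectors $a,b\ge0$: agent $i$ values each blank at $a_i$ and the prize at $a_i+b_i$. There are $n+1$ partitions.

- The *cash partition* has $a=0$ and $b_i=2/(1+\eta)$ for all $i$.
- For each node $v$ and sign $\sigma$, the partition $P_v^\sigma$ has
$$a=e_{v^\sigma}+\tau(\sigma d_v)_+,\qquad b_i=\begin{cases}1&\text{if }i=v^{-\sigma},\\1-3\eta&\text{otherwise,}\end{cases}$$
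where $e_i$ is the $i$th unit vector.

An *outcome* $\omega$ is a partition together with the winner of its prize. It determines the vector $u(\omega)$ of the agents' utilities. Let $C_i$ be the cash partition with winner $i$. Let $D_v^\sigma$ be $P_v^\sigma$ with winner $v^{-\sigma}$. Apart from the $\tau$-terms, both $D_v^+$ and $D_v^-$ give utility 1 to each of $v^+,v^-$ and 0 to everyone else.

**Proposition 6.** From an $\alpha$-EF and $\beta$-PO lottery for this instance, one can compute in polynomial time a vector $z$ with at most $10^9(\beta-1)N/\varepsilon^3$ incorrect nodes.

*Proof.* Let $U\neq 0$ be the utility vector of the lottery.

**Step 1: weights.** Compute $w\ge0$ maximizing $w\cdot U$ subject to $w\cdot u(\omega)\le2$ for all outcomes $\omega$. Define $y$ and $z$ from $w$ as above.

The dual program minimizes $2\sum_\omega\lambda_\omega$ subject to $\lambda\ge0$ and $\sum_\omega\lambda_\omega u(\omega)\ge U$. If its value were below $2/\beta$, normalizing $\lambda$ would give a lottery contradicting $\beta$-PO. Hence $w\cdot U\ge2/\beta$.

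Call $\omega$ *wasteful* if $w\cdot u(\omega)<2-\zeta$. Markov's inequality gives
$$\Pr[\text{wasteful}]\le2(\beta-1)/\zeta.\tag{1}$$
The constraints for $C_i$ and $D_v^+$ give
$$w_i\le1+\eta,\qquad w_{v^+}+w_{v^-}\le2.\tag{2}$$
In particular, the $\tau$-terms contribute at most $6\tau$ to any $w\cdot u(\omega)$. Every outcome other than the $C_i$ and the $D_v^\sigma$ is then wasteful, because its weighted utility is at most
$$(1+\eta)(2-3\eta)+6\tau<2-\zeta.$$
If $C_{v^\sigma}$ is not wasteful, then $w_{v^\sigma}\ge1+\eta-\zeta$, and (2) gives $\sigma y_v\ge1-\zeta/\eta\ge0.9$. Thus
$$C_{v^\sigma}\text{ is not wasteful}\quad\Longrightarrow\quad z_v=\sigma.\tag{3}$$

**Step 2: utility bounds.** Say that an outcome *involves* $v$ if its winner is $v^+$ or $v^-$, or if its partition is $P_u^\pm$ where $u=v$ or $v$ is an input of $u$. An outcome involves at most four nodes. Call $v$ *clean* if the wasteful outcomes involving it have total probability at most $\tau/n$. By (1), at most $16N(\beta-1)/(\tau\zeta)$ nodes are not clean.

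Let $B\ge1/n$ be the largest probability with which any one agent wins the prize. Let $\nu(\omega)$ be the probability of $\omega$ if $\omega$ is not wasteful, and 0 otherwise. We claim that for clean $v$ and $i=v^\sigma$,
$$U_i\le\nu(D_v^+)+\nu(D_v^-)+2\nu(C_i)+16\tau B,\tag{4}$$
$$\alpha U_i\ge\nu(D_v^\sigma)+(1-3\eta)B.\tag{5}$$

For (4), agent $i$ has a nonzero $\tau$-term in at most six partitions, and all their outcomes involve $v$. Each of these partitions has at most one non-wasteful outcome, whose probability is at most $B$. Their total probability is therefore at most $6B+\tau/n\le7B$, so the $\tau$-terms contribute at most $14\tau B$ to $U_i$.

The rest of $i$'s utility is at most 2 in each outcome, and is zero unless the outcome involves $v$. Wasteful outcomes contribute at most $2\tau B$ to this part. The only non-wasteful outcomes that contribute to it are $D_v^+$, $D_v^-$ and $C_i$. This proves (4).

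For (5), apply $\alpha$-EF to $i$ and an agent who wins with probability $B$. We have $a_i\ge1$ in $P_v^\sigma$, and $b_i\ge1-3\eta$ in every partition.

**Step 3: weights at a clean node.** Let $v$ be clean. By (3), $C_i$ is wasteful for at least one $i\in\{v^+,v^-\}$. If both $D_v^+$ and $D_v^-$ were wasteful too, then (4) and (5) would give $1-3\eta\le32\tau$, which is false. So one of them is not wasteful, and
$$2-7\tau\le w_{v^+}+w_{v^-}\le2.$$
Together with (2), this gives $|y_v|\le1+7\tau/(2\eta)\le1.1$.

**Step 4: correctness.** Suppose that $v$ and its inputs are clean, and that $\sigma\ell_v(z)\ge1$. By Step 3 and Lemma 5,
$$w\cdot u(D_v^\sigma)-w\cdot u(D_v^{-\sigma})=\tau\sigma d_v\cdot w\ge\tau\eta>\zeta.$$
So $D_v^{-\sigma}$ is wasteful. Suppose that $C_{v^\sigma}$ is also wasteful, and let $t=\nu(D_v^\sigma)\le B$. Then (4) and (5) give $t+(1-3\eta)B\le\alpha(t+16\tau B)$. Hence
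$$(1-3\eta-32\tau)B\le(\alpha-1)t\le(1-\varepsilon)B.$$
This contradicts $3\eta+32\tau<\varepsilon$. So $C_{v^\sigma}$ is not wasteful, and (3) gives $z_v=\sigma$. Thus $v$ is correct.

Each node that is not clean affects only itself and at most two other nodes. Since $\tau\zeta=\varepsilon^3/(2\cdot10^7)$, the number of incorrect nodes is at most
$$48N(\beta-1)/(\tau\zeta)\le10^9(\beta-1)N/\varepsilon^3.\qquad∎$$

### 4.3 Proof of Theorem 1(b) and (c)

The instance has size polynomial in $N$ and the bit length of $\varepsilon$. With $\beta=1$ every node is correct, so Lemma 4 proves (b).

For the first claim of (c), start from a circuit with $N_0$ nodes. Take polynomially many disjoint copies of it, enough that $10^9n^{-c}/\varepsilon^3<1/N_0$. Then some copy has no incorrect node.

For the second claim, a circuit with $N$ nodes has at least $N/2$ gates. So for $c_0\le\delta/(2\cdot10^9)$, at most a $\delta$ fraction of the gates are violated. ∎

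*Remark.* Each partition can be built from its own $n$ items, one per bundle. The hardness therefore holds for ordinary additive utilities together with a list of admissible partitions.

## 5. Chores: proof of Theorem 3

Use the agents and notation of Section 4.1 with $\eta=1/2$, and put $\tau=1/(100\alpha^2n)$.

The *common partition* has one chore, which costs everyone 4, and $n-1$ blanks of cost 0. For each $v$ and $\sigma$, the partition $P_v^\sigma$ has two chores $X,Y$ and $n-2$ blanks, with the following costs.

| Agent | $X$ | $Y$ | blank |
|---|---|---|---|
| $v^\sigma$ | 1 | 0 | 0 |
| $v^{-\sigma}$ | 5 | 1 | 0 |
| anyone else | 5 | 5 | 0 |

In addition, the $i$th coordinate of $\tau(-\sigma d_v)_+$ is added to agent $i$'s cost for every bundle of $P_v^\sigma$. Let $D_v^\sigma$ be the outcome of $P_v^\sigma$ in which $v^\sigma$ gets $X$ and $v^{-\sigma}$ gets $Y$.

Take an $\alpha$-EF and PO lottery with supporting weights $w>0$. Every allocation costs some agent at least 1. We can therefore scale $w$ so that the minimum weighted cost of an allocation is 2. Every allocation used by the lottery attains this minimum.

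The common partition shows that $w_i\ge1/2$, with equality if $i$ ever receives the common chore. In any outcome of $P_v^\sigma$ other than $D_v^\sigma$, someone pays at least 5. Such an outcome has weighted cost at least $5/2$, so it is not used. Put $t_v=\Pr[D_v^+]+\Pr[D_v^-]$.

Some agent $j$ has expected cost at least $1/n$. Suppose that one of $v^+,v^-$ never receives the common chore. Then $j$ evaluates that agent's share at no more than $5t_v+2\tau$. So $1/n\le\alpha(5t_v+2\tau)$, which implies
$$t_v>\frac1{10\alpha n}>2\alpha\tau.\tag{6}$$
In this case one of $D_v^\pm$ is used, so $w_{v^+}+w_{v^-}\le2$. In the remaining case both agents sometimes receive the common chore, and both have weight $1/2$. In either case their weights are at most $3/2$.

So all weights are at most $3/2$. Since $D_v^+$ has weighted cost at least 2, it follows that $w_{v^+}+w_{v^-}\ge2-8\tau$. This rules out the case that both weights are $1/2$. Consequently, every node satisfies (6) and
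$$2-8\tau\le w_{v^+}+w_{v^-}\le2,\qquad|y_v|\le1.$$

Now suppose $\sigma\ell_v(z)\ge1$. By Lemma 5, the weighted cost of $D_v^{-\sigma}$ exceeds that of $D_v^\sigma$ by $\tau\sigma d_v\cdot w>0$. So $D_v^{-\sigma}$ is not used, and $v^\sigma$ has expected cost at least $t_v$.

If $v^{-\sigma}$ never received the common chore, she would receive only blanks and the chore $Y$ of $P_v^\sigma$. Agent $v^\sigma$ would evaluate this share at no more than $2\tau$. That gives $t_v\le2\alpha\tau$, contrary to (6).

Hence $w_{v^{-\sigma}}=1/2$, so $\sigma y_v\ge1-8\tau\ge0.9$ and $z_v=\sigma$. Every node is correct. The construction is polynomial in $N$ and the bit length of $\alpha$, so Lemma 4 completes the proof. ∎

## 6. Matching markets: proof of Theorem 2

With only one partition, the switch between $P_v^+$ and $P_v^-$ is unavailable. We instead encode values in the dual prices that support a PO lottery. Encoding values in prices, and anchoring prices by large populations, are familiar from reductions for market equilibria [4, 12]. Here there are no prescribed budgets, so the gadgets must work with only the coarse bounds that $\alpha$-EF provides.

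Section 6.1 establishes these bounds. Section 6.2 shows that they suffice for exact piecewise-linear computation with prices, at the cost of populations that grow towards the inputs. Sections 6.3 and 6.4 give a gadget in which a bounded number of agents controls an arbitrarily large population. This is what allows the circuit to have cycles.

Fix a rational $1\le\alpha<\sqrt2$. Goods come in identical copies, and all unlisted utilities are zero. Let $x_{ig}$ be the probability that agent $i$ receives a copy of $g$. We say that $i$ *holds* $g$ if $x_{ig}>0$, and *wants* $g$ if $u_i(g)>0$.

### 6.1 Prices

Each good $g$ has a *reserve* $r_g$. Either $r_g=0$, and we call $g$ *cheap*, or $r_g\ge4$, and we call $g$ *dear*. One dear good is *cash*, denoted $\mathsf c$, with integer reserve $H$.

Below we specify $H$, further goods, and $n_0$ *gadget agents*. The market is then completed in two steps.

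1. Let $M$ be the least integer exceeding both $n_0$ and the total reserve of all copies of non-cash goods. Give cash supply $M$. Add $HM$ *pool agents*, each with utility $r_g$ for every good $g$.
2. Add a cheap *null good* that nobody wants, with supply one more than the number of agents so far. Add *dummy agents*, who want nothing, until the numbers of agents and copies agree.

From now on, $x$ is an $\alpha$-EF and PO lottery of the completed market.

**Lemma 7.** One can compute in polynomial time numbers $w_i>0$, $\pi_i\ge0$ and prices $p_g\ge0$ such that the following hold.

- **(P1)** $p_g\ge w_iu_i(g)-\pi_i$, with equality if $i$ holds $g$. In particular, if $i$ holds a good $g$ that she does not want, then $\pi_i=p_g=0$.
- **(P2)** Every agent $i$ has $\sum_gr_gx_{ig}\le2$. In particular, she holds at least half a unit of cheap goods.
- **(P3)** $p_g\ge r_g$ for all $g$, and $p_{\mathsf c}=H$. If $p_g>r_g$, then $g$ is held only by gadget agents who want it.
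- **(P4)** An agent who values cash at $tH$ has utility at least $t/2$.

*Proof.* Take supporting weights $w$ and an optimal dual solution $(\pi,p)$ of the weighted transportation problem. Dual feasibility and complementary slackness give the first sentence of (P1). Shift the dual solution so that the null good has price 0. Then all $\pi_i\ge0$. Some dummy holds the null good and so has $\pi_i=0$. Her dual constraints give $p\ge0$. This proves (P1).

The pool has total utility at most $HM+M$, so some pool agent has utility at most $5/4$. She values every agent's share at no more than $5\alpha/4<2$. This proves (P2).

By (P2), each pool agent holds a cheap good. She does not want it, so $\pi_i=0$. She also has positive utility, because someone holds cash and $x$ is $\alpha$-EF. So she holds a dear good, and (P1) gives $w_i=\min_{g\text{ dear}}p_g/r_g$. Scale $(w,\pi,p)$ so that this common weight is 1.

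Then $p_g\ge r_g$ for all $g$. A good with $p_g>r_g$ is held neither by the pool nor by anyone who does not want it. Since $M>n_0$, cash cannot be such a good. This proves (P3).

No dummy holds cash, because its price is positive. So some agent holds at least $M/(HM+n_0)\ge4/(5H)$ units of it. An agent who values cash at $tH$ therefore has utility at least $4t/(5\alpha)\ge t/2$. ∎

### 6.2 Computing with prices

A *stage* is specified by:

- a set $E$ of one or two dear *input* goods with a common reserve $r$;
- a cheap *filler* good $f$ and an *output* good $h$;
- rational parameters $\theta>0$ and $R\ge1$, and a *capacity* $S>0$.

These goods are distinct and are not cash. If $\theta>1$, we require $h$ to be dear. Put
$$\kappa=\frac1{10R},\qquad u_h=\kappa+\theta(r-\kappa).$$
The stage consists of more than $S(2+u_h/\kappa)$ gadget agents, called *drivers*. Each driver values $f$ at $\kappa$, each good of $E$ at $r$, $h$ at $u_h$, and cash at $4\kappa H$.

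Write $p_E=\min_{e\in E}p_e$. The stage is *in range* if $p_E\le Rr$ and $p_f<\kappa$. Its *target* is
$$T=(1-\theta)p_f+\theta p_E.$$

**Lemma 8.** Suppose a stage is in range.

- **(a)** If its drivers hold at most $S$ units of $h$ in total, then $p_h\ge T$.
- **(b)** If one of its drivers holds $h$, then $p_h\le T$.

*Proof.* Let $L^*$ be the affine function with $L^*(\kappa)=p_f$ and $L^*(r)=p_E$. Then $L^*(u_h)=T$. Since $r\le p_E\le Rr$ and $0\le p_f<\kappa$, its slope $w^*$ lies in $(1,2R]$.

For a driver $i$, put $L_i(t)=w_it-\pi_i$. By (P1), $L_i\le L^*$ at both $\kappa$ and $r$. If $i$ holds $f$, equality holds at $\kappa$, so $w_i\le w^*$. If $i$ holds an unwanted good, then $\pi_i=0$, so $w_i\le p_f/\kappa<1<w^*$.

(a) Some driver $i$ has $x_{ih}<\min\{1/2,\kappa/u_h\}$. By (P2) she holds $f$ or an unwanted good, so $w_i\le2R$. Then $L_i(4\kappa H)<H$, so she holds no cash.

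Her utility is at least $2\kappa$ by (P4), while $f$ and $h$ together contribute less than $2\kappa$. So she holds a good of $E$. It follows that $L_i(r)=p_E$ and $w_i\ge1$. She therefore holds no unwanted good, and so she holds $f$. Hence $L_i=L^*$, and (P1) gives $p_h\ge T$.

(b) Let driver $i$ hold $h$, so that $p_h=L_i(u_h)$. If $\theta\le1$, then $u_h\in[\kappa,r]$, where $L_i\le L^*$. If $\theta>1$, then $h$ is dear, so by (P2) she holds $f$ or an unwanted good. Then $w_i\le w^*$, so $L_i\le L^*$ on all of $[\kappa,\infty)$. ∎

An *expression* is a function built from variables and rational constants using addition, multiplication by rational constants, and minimum. Maximum is available through negation.

**Lemma 9.** Let $F$ be an expression that is positive on $[1,4]^d$, and let $S>0$. Given non-cash dear goods $o_1,\dots,o_d$ and a cheap good $g$, there is a finite network of stages and new goods with the following properties.

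1. Its last stage has output $g$ and capacity $S$. No other stage of the network uses $g$.
2. Suppose that no gadget agent outside the network wants the new goods, and that $y=(p_{o_j}/r_{o_j})_j$ lies in $[1,4]^d$. Then the last stage is in range and has target $F(y)$.
3. The numbers of its agents and of its new copies do not depend on the reserves $r_{o_j}$, on $H$, or on the supply of $g$.

*Proof.* The network will be acyclic. We choose its sizes backwards from the last stage. Each new good gets supply one more than the number of drivers who use it as an input or filler. The stage producing it, if there is one, gets this supply as its capacity.

A new good $h$ that no stage produces has price $r_h$, by (P3). This provides fillers of price 0 and dear goods of price 4.

Next, suppose that a new good $h$ is produced by a stage that is in range and has target $T\ge r_h$. Then $p_h=T$. Indeed, Lemma 8(a) gives $p_h\ge T$. If $p_h>T$, then (P3) and the choice of supply force a driver of that stage to hold $h$, contradicting Lemma 8(b).

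A *wire carrying $G$* is a new good of reserve 4 whose price is $G(y)$ whenever $y$ lies in the cube. Here $G$ is continuous and $G\ge4$ on the cube. We have a wire carrying the constant 4, and the following three operations.

*Reading.* Take input $o_j$, a filler of price 0, $R=4$ and $\theta=4/r_{o_j}$. This produces a wire carrying $4y_j$. Here $u_h\le5$, so the number of drivers can be chosen independently of $r_{o_j}$. The reserves $r_{o_j}$ occur in no other stage, and neither $H$ nor the supply of $g$ enters any count. This gives property 3.

*Scaling and minimum.* Take one or two wires carrying $G,G'$ as inputs, a filler of price 0, and $R$ sufficiently large. The target is $\theta G$ or $\theta\min\{G,G'\}$. The output can be a wire if the target is at least 4 on the cube, and it can be a cheap good if $\theta\le1$.

*Linear combination.* Given wires carrying $G,G'$ and a rational $t\neq0$ with $G+tG'\ge4$ on the cube, we produce a wire carrying $G+tG'$. Let $R$ bound both $G$ and $G+tG'$ from above. Choose an integer $s$ so large that $2|t|G'/s<1/(10R)$ on the cube. By scaling, make a cheap good $f$ of price $2|t|G'/s$.

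Put $G_j=G+(j/s)tG'$, which lies in $[4,R]$ for $0\le j\le s$. We pass from $G_j$ to $G_{j+1}$ using a stage with filler $f$ and parameter $R$.

- If $t>0$, first scale $G_j$ to $2G_j$, and use this as input with $\theta=1/2$. The target is $G_{j+1}$.
- If $t<0$, use input $G_j$ with $\theta=2$. The target is $2G_{j+1}$, which we then scale by $1/2$.

These stages are in range, and after $s$ steps we obtain $G+tG'$.

We now show by induction that for every expression $G$, some wire carries $C+G$ for a rational constant $C$. Adding a multiple of the constant wire changes $C$ to any rational value for which $C+G\ge4$. Constants and variables are obtained from the constant wire, reading, and linear combination. For $G+tG'$, use linear combination after making the first offset large. For $\min\{G,G'\}$, first make the two offsets equal.

Finally, choose a rational $\Lambda\ge1$ with $\Lambda F\ge4$ on the cube, and build a wire carrying $\Lambda F$. The last stage scales this wire by $1/\Lambda$. ∎

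### 6.3 The construction

Choose rationals $\mu$ and $\eta>0$ with
$$\alpha<\mu<\sqrt2,\qquad\alpha\le(1-10\eta)\mu.$$
In particular, $\eta<1/30$. Put $\gamma=\mu-1$ and $\lambda_k=(1+\eta)^k/4$. Let $J$ be the least integer with $\gamma\lambda_J\ge3$.

For each node $v$, sign $\sigma$ and level $k\in\{0,\dots,J\}$, create a *cell* $(v,\sigma,k)$. Write $\lambda=\lambda_k$, and let $K$ be an integer chosen below. The cell contains:

- a cheap good $g$ with supply $K+3$;
- a dear good $o$ with supply 1 and reserve $r_o=K\gamma\lambda$;
- $K$ *members* and, if $k<J$, one *observer*.

Members and observers are gadget agents. Their utilities are given in the table, where $g'$ is the cheap good of cell $(v,-\sigma,k+1)$.

| Agent | $g$ | $o$ | cash | $g'$ |
|---|---|---|---|---|
| member | $\lambda$ | $(1+\eta)r_o$ | $H$ | $0$ |
| observer | $(1-3\eta)\lambda$ | $(1-3\eta)r_o$ | $H$ | $\eta\lambda$ |

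The *activity* of the cell is
$$A_{v,\sigma,k}=\min\Big\{1,\ \frac2\eta\Big(\frac{p_o}{r_o}-1\Big)\Big\}\in[0,1].$$
Let $z_v$ be $\sum_{k=0}^J(A_{v,+,k}-A_{v,-,k})$, truncated to $[-1,1]$.

Let $\varphi$ be the continuous function that equals $1-2\eta$ on $(-\infty,-1]$, equals $\eta/2$ on $[1,\infty)$, and is affine in between. To the good $g$ of cell $(v,\sigma,k)$, attach its own network from Lemma 9, with
$$F=\lambda_k\,\varphi(\sigma\ell_v(z)),\qquad S=3+8/\gamma.$$
Here $F$ is a positive expression in the ratios $p_o/r_o$ of the cells belonging to the inputs of $v$.

Up to renaming variables, only finitely many expressions $F$ occur. Each node is an input of at most two nodes. By property 3 of Lemma 9, there is thus a constant $Q$ that bounds, for each cell, the number of gadget agents other than its members who want its good $o$. This constant depends on neither $K$, $H$ nor the circuit.

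Now choose $K$, and then $H$, so that every cell satisfies
$$H\ge r_o\ge2(Q+\lambda_J)/\eta.\tag{7}$$
In particular, $2/r_o\le\eta$. Complete the market as in Section 6.1. It has $O(N)$ agents, and its utilities come from a finite set depending only on $\alpha$.

### 6.4 Correctness

**Lemma 10.** Every cell has the following properties.

- **(a)** Its members and its observer satisfy $\pi_i\le w_i\lambda$ and $w_i\le1+\eta$.
- **(b)** If its activity is positive, some member holds at least $(1-\eta)/K$ units of $o$.
- **(c)** The last stage of its network is in range with target $F$, and $p_g\le F\le(1-2\eta)\lambda$.
- **(d)** If every member has utility greater than $(1+\eta)\mu\lambda$, its activity is 1.
- **(e)** Its activity is 1 if $k=0$, and 0 if $k=J$.

*Proof.* (a) By (P2), the agent holds a cheap good, and she values it at no more than $\lambda$. Hence $\pi_i\le w_i\lambda$. Applying (P1) to cash gives $w_i(H-\lambda)\le H$. So $w_i\le1+\eta$, by (7).

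(b) We have $p_o>r_o$. By (P2) and (P3), agents other than the members hold at most $2Q/r_o\le\eta$ units of $o$ in total.

(c) If $p_o>r_o$, then a member holds $o$ by (b), and $p_o\le(1+\eta)^2r_o$ by (a). So the ratios $p_o/r_o$ of all cells lie in $[1,4]$, and Lemma 9 applies to every network.

Besides the drivers of the last stage, only $K$ members and at most two observers want $g$. Its supply is $K+3$. So either $p_g=0$ or a driver of the last stage holds $g$. In the second case Lemma 8(b) gives $p_g\le F$.

(d) Without cash, the members' total utility would be at most
$$K\lambda+(1+\eta)r_o\le K(1+\eta)\mu\lambda.$$
So some member $i$ holds cash, and hence $w_i\ge1$. By (P1), (a) and (7),
$$p_o\ge w_i\big((1+\eta)r_o-\lambda\big)\ge(1+\eta/2)r_o.$$

(e) If $k=0$, then by (P4) each member has utility at least $1/2>(1+\eta)\mu/4$, so (d) applies. If $k=J$ and the activity were positive, the member in (b) would have $r_ox_{io}\ge(1-\eta)\gamma\lambda_J>2$. This contradicts (P2). ∎

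The next lemma is where the constant $\sqrt2$ is needed.

**Lemma 11.** If $\sigma\ell_v(z)\ge1$, $k<J$ and $A_{v,-\sigma,k}>0$, then $A_{v,\sigma,k+1}=1$.

*Proof.* Let $g,o,\lambda$ belong to the first cell, $(v,-\sigma,k)$. Let $g'$ and $\lambda'=(1+\eta)\lambda$ belong to the second cell, $(v,\sigma,k+1)$. The target for $g$ is $(1-2\eta)\lambda$, and the target for $g'$ is $\eta\lambda'/2$. In particular, $p_{g'}<\eta\lambda$ by Lemma 10(c).

**Step 1: one member has a valuable share.** Call a member of the first cell *rich* if she holds $o$ or cash. By (P1) and (P3), a rich member has $w_i\ge1/(1+\eta)>1-2\eta$. Thus $\pi_i\ge w_i\lambda-p_g>0$, and she holds no unwanted good. By (P2) and (7),
$$x_{ig}\ge1-2/r_o\ge1-\eta.\tag{8}$$
The member $i^*$ given by Lemma 10(b) is rich, so
$$\lambda x_{i^*g}+r_ox_{i^*o}\ge(1-\eta)\mu\lambda>\alpha\lambda.\tag{9}$$

**Step 2: the price of $g$ reaches its target.** By (9) and $\alpha$-EF, every member of the first cell has utility greater than $\lambda$, and is therefore rich. By (8), the members together hold at least $K-2/(\gamma\lambda)\ge K-8/\gamma$ units of $g$. So the drivers hold at most $S$ units of it. Lemmas 8(a) and 10(c) give $p_g=(1-2\eta)\lambda$.

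**Step 3: the observer holds cash and $g'$.** Let $j$ be the observer of the first cell. We have
$$w_j(1-3\eta)\le(1+\eta)(1-3\eta)<1-2\eta,$$
so by (P1) she holds neither $g$ nor $o$. By (9) and $\alpha$-EF, her utility exceeds $(1-3\eta)\lambda$. The good $g'$ contributes at most $\eta\lambda$, so
$$Hx_{j\mathsf c}>(1-4\eta)\lambda.$$
Since she holds cash, $w_j\ge1$. Hence $\pi_j\ge w_j\eta\lambda-p_{g'}>0$, and she holds no unwanted good. By (P2), $x_{jg'}\ge1-2/H\ge1-\eta$.

**Step 4: the second cell is active.** Each member of the second cell values the share of $j$ at more than
$$(1-\eta)\lambda'+(1-4\eta)\lambda\ge(2-6\eta)\lambda'.$$
Because $\mu^2<2$,
$$\alpha(1+\eta)\mu\le(1-10\eta)(1+\eta)\mu^2<2-6\eta.$$
By $\alpha$-EF, each of these members has utility greater than $(1+\eta)\mu\lambda'$. Lemma 10(d) completes the proof. ∎

*Proof of Theorem 2.* Compute the prices of Lemma 7, and from them the vector $z$. Suppose $\sigma\ell_v(z)\ge1$. Lemmas 10(e) and 11 give
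$$\sum_{k=0}^JA_{v,\sigma,k}\ \ge\ 1+\sum_{k=0}^{J-1}A_{v,-\sigma,k}\ =\ 1+\sum_{k=0}^JA_{v,-\sigma,k}.$$
Hence $z_v=\sigma$. Every node is correct, so Lemma 4 proves the first claim.

For the additive claim, use the market constructed for $\alpha=4/3$. It has $O(N)$ agents and $M>N$ copies of cash. So in every lottery, some agent holds at least a fixed positive amount of cash. Every non-dummy agent wants cash, and the utilities come from a fixed finite set. Hence there is a constant $c_1>0$ such that every non-dummy agent $i$ satisfies
$$m_i:=\max_{i'}u_i(q;i')\ge c_1$$
in every lottery $q$.

Additive envy at most $c_1/4$ then gives $U_i\ge m_i-c_1/4\ge\frac34m_i$. Dummy agents never envy, so the lottery is $\frac43$-EF. Dividing all utilities by their maximum, which is a constant, proves the second claim. ∎
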